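# Classical–quantum correspondence in Lindblad evolution for exponentially long times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare a frictionless Lindblad equation with linear jump operators to its classical Fokker–Planck equation. The diffusion has strength $\epsilon^2$ and may act only in momentum. With $\delta=h^2/\epsilon^3$, the known error bounds have the form $C\delta t$. We prove the optimal Hilbert–Schmidt bound $C\delta$, uniformly for $t\ge1$. For self-adjoint jump operators we prove the trace norm bound $C\delta\sqrt t$ for all initial states. It improves to $C\delta\sqrt{\log(t/h)}$ for semibounded Hamiltonians and states with bounded second moments. The trace norm bounds hold as long as they are small. At fixed coupling, this extends the time of correspondence from $o(h^{-1/2})$ to $\exp(o(1/h))$.

## 1. Introduction

### Setting

Let $d=2n$, $z=(x,\xi)\in\mathbb R^d$ and $0<h,\gamma\le1$. Write $a^w=a^w(x,hD)$ for the Weyl quantization and $H_f=\partial_\xi f\cdot\partial_x-\partial_xf\cdot\partial_\xi$. Set
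$$\epsilon=\sqrt{\gamma h/2},\qquad \delta=h^2/\epsilon^3=2^{3/2}h^{1/2}\gamma^{-3/2}.$$
Let $p$ be smooth and real, with $\partial^\alpha p$ bounded for each $|\alpha|\ge2$. Let $\ell_1,\dots,\ell_J$ be complex linear forms with $\sum_j\{\ell_j,\bar\ell_j\}=0$ (no friction), and put $L_j=\ell_j^w$. The Lindblad and Fokker–Planck operators are
$$\mathcal LA=\frac ih[p^w,A]+\frac\gamma h\sum_j\Big(L_jAL_j^*-\tfrac12L_j^*L_jA-\tfrac12AL_j^*L_j\Big),$$
$$Q=Y+\epsilon^2\sum_{j=1}^{2J}X_j^2,\qquad Y=H_p+\gamma\sum_j\operatorname{Im}(\bar\ell_jH_{\ell_j}).$$
Here the $X_j$ are the constant vector fields $H_{\operatorname{Re}\ell_k}$ and $H_{\operatorname{Im}\ell_k}$, and $Y$ is divergence free. We assume one of the following.

* **(S)** $\pm p=\frac12|\xi|^2+V(x)$, the $\ell_j$ depend only on $x$, and the $X_j$ span the $\xi$-directions.
* **(E)** The $X_j$ span $\mathbb R^d$.

Case (S) is the subelliptic setting of Smith [S]. It contains the Zurek–Paz model $\ell_j=x_j$ [ZP].

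We identify operators with their Weyl symbols, so both semigroups act on functions on $\mathbb R^d$. Let $\mathfrak S^q$ be the Schatten class, with norm $((2\pi h)^n\operatorname{tr}|a^w|^q)^{1/q}$, and let $\mathfrak S^\infty$ be the bounded operators. Then $\mathfrak S^2=L^2(\mathbb R^d)$ isometrically.

### Previous results

For $\gamma\le1$, the best bounds I know of are the following. All grow at least linearly in time, and all assume regular initial data.

* Hernández, Ranard and Riedel [HRR1] treat elliptic diffusion. They construct a Gaussian mixture within $C\delta t$ of the quantum state in trace norm and within $C\delta t$ of the classical density in $L^1$. They leave open the direct comparison in these norms [HRR1, §1.2].
* Galkowski and Zworski [GZ] prove a direct Hilbert–Schmidt bound of order $\delta t$ for elliptic diffusion.
* Li [L] proves the direct trace norm bound $Ch^{1/2}t$ for elliptic diffusion and $\gamma=1$. The range $h^{1/3}\ll\gamma\ll1$ is not covered.
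* Smith [S, Theorems 1.2 and 1.3] treats case (S). He proves the trace norm bound $Ch^{1/2}t$ for fixed $\gamma$, and the Hilbert–Schmidt bound $Ch^{2-3\rho}t$ for $h^{2\rho-1}\le\gamma\le1$. Both follow from his global derivative estimates for $e^{tQ}$ [S, Theorem 6.1].

An example with a time-dependent Hamiltonian [HRR2] shows that the threshold $\delta\sim1$ is sharp up to logarithms.

### New results

Let $q'$ be the conjugate exponent of $q$, and let $q^*=\max(q,q')\in[2,\infty]$.

**Theorem 1.** *Let $1\le q\le\infty$, and let $\mathcal X$ be one of the following spaces:*

*(a) $L^q(\mathbb R^d)$;*

*(b) $\mathfrak S^q$, if the $\ell_j$ are real;*

*(c) $\mathfrak S^q$, if $\gamma\ge\gamma_0>0$.*

*There are $c,C>0$, depending only on $p$, the $\ell_j$, and in case (c) on $\gamma_0$, such that*
$$\|e^{t\mathcal L}-e^{tQ}\|_{\mathcal X\to\mathcal X}\le C\delta\sqrt{\min(t,q^*)}$$
*whenever $t\ge1$ and $\delta\sqrt{\min(t,q^*)}\le c$. The same bound, with $C$ depending also on $\alpha$, holds for $(\epsilon\partial)^\alpha(e^{t\mathcal L}-e^{tQ})$.*

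**Theorem 2.** *Suppose the $\ell_j$ are real and $p$ is bounded below or above. Let $\rho_0$ be any density matrix with $\operatorname{tr}(\rho_0(1+|z|^2)^w)\le\Gamma$. Let $\rho_t=e^{t\mathcal L}\rho_0$, let $W_t$ be its Wigner function, and let $f_t=e^{tQ}W_0$. Put $\Upsilon=2+\log(\Gamma t/h)$. If $t\ge1$ and $\delta\sqrt\Upsilon\le c$, then*
$$\|\rho_t-(2\pi h)^nf_t^w\|_{\rm tr}\le C\delta\sqrt\Upsilon,\qquad \|W_t-f_t\|_{L^1}\le C\delta\sqrt\Upsilon\,\|W_0\|_{L^1}.$$
*The constants depend only on $p$ and the $\ell_j$.*

**Theorem 3.** *Suppose the $\ell_j$ are real and $p$ is not a polynomial of degree at most two. There are $t\in[1,2]$ and $c>0$ such that $\|e^{t\mathcal L}-e^{tQ}\|_{L^2\to L^2}\ge c\delta$ whenever $\delta\le c$.*

For all the Hamiltonians and jump operators of [S], Theorem 1 removes the factor $t$ from the Hilbert–Schmidt bound. It also improves the trace norm bound from $h^{1/2}t$ to $(ht)^{1/2}$. No regularity of the data is needed.

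For real jump functions, Theorems 1 and 2 give the direct trace norm and $L^1$ comparisons throughout $h^{1/3}\ll\gamma\le1$. For fixed $\gamma$ and $\Gamma$, the trace norm error in Theorem 2 tends to zero whenever $h\log t\to0$.

The papers [HRR1, GZ, L] also allow nonlinear jump functions and large $\gamma$, and the first two allow friction. Those cases are not treated here. I do not claim that the factor $\sqrt\Upsilon$ is optimal.

### Method

One of the two semigroups is an average of isometries of $\mathcal X$. Let $P$ be its map over one time step, and $P+E$ that of the other semigroup. We show that $E$ has a derivative on each side. The norm dissipated by $P$ can then absorb $\mu E$, even for complex $\mu$ of size $c/(\delta\sqrt{q^*})$. The Schwarz lemma for $\mu\mapsto(P+\mu E)^N$ gives a bound independent of $N$.

The contractivity step is inspired by the $L^q$ theory of divergence-form operators with complex coefficients [CM, CD] and by the Stroock–Varopoulos inequality. A related perturbation of Markov operators, due to Nazarov, appears in [HMO, §4]. We also use Hérau's functional [H], Beals's commutator method [Be], Bismut's integration by parts [Bi], and the $2\times2$ matrix trick for Mazur maps, as in [R].

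## 2. The generators and $L^2$ estimates

We may assume $\delta\le1$. With $\lambda=h/\epsilon$, we then have
$$\epsilon\le\lambda\le\delta\le1,\qquad\gamma\ge h.$$
All constants are uniform in $h$, $\gamma$ and $q$. Inner products are linear in the second slot. Put
$$\nabla_j=\epsilon\partial_j,\qquad \mathsf X_j=\epsilon X_j,\qquad \tau_wu(z)=u(z+\epsilon w).$$
For $k\ge0$, the space $H^k$ has squared norm $\sum_{|\alpha|\le k}\|\nabla^\alpha u\|_2^2$, and $H^{-k}$ is its dual.

Let $S^m$ be the class of symbols with $|\partial_{z,\zeta}^\alpha a|\le C_\alpha\langle\zeta\rangle^m$. Their standard quantization is defined by $\operatorname{op}(a)e^{iz\cdot\zeta/\epsilon}=a(z,\zeta)e^{iz\cdot\zeta/\epsilon}$. We use the usual symbol calculus [Z, Ch. 4]. We also use the trace class and Calderón–Vaillancourt bounds [DS, Chs. 7 and 9]: for some $\kappa=\kappa(n)$,
$$\|a\|_{\mathfrak S^q}\le C\sum_{|\alpha|\le2\kappa}h^{|\alpha|/2}\|\partial^\alpha a\|_{L^q},\qquad q=1,\infty.\tag{1}$$

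Let $\Omega=\begin{pmatrix}0&I\\-I&0\end{pmatrix}$ and $\partial^j=(\Omega\partial)_j$. For $|s|\le1$, define
$$\Lambda_s(f)=\operatorname{op}\big(f(z-\tfrac12s\lambda\Omega\zeta)\big).$$
By the Weyl composition formula, $\Lambda_1(f)$ and $\Lambda_{-1}(f)$ are left and right multiplication by $f^w$. We have $[\partial_j,\Lambda_s(f)]=\Lambda_s(\partial_jf)$, and
$$\frac ih\big(\Lambda_1(f)-\Lambda_{-1}(f)\big)=\frac12\sum_j\int_{-1}^1\Lambda_s(\partial^jf)\,ds\;\partial_j.\tag{2}$$

For linear $f$, $\Lambda_{\pm1}(f)=f\pm\frac h{2i}H_f$. Substitution shows that the jump part of $\mathcal L$ is exactly $Q-H_p$. For the Hamiltonian part, Taylor's formula in $s$ gives
$$\mathcal L=Q+\delta R,\qquad R=\sum_{j,k,l}\nabla_jR_{jkl}\nabla_k\nabla_l,\tag{3}$$
where
$$R_{jkl}=-\frac1{16}\int_{-1}^1(1-|s|)^2\Lambda_s(\partial^j\partial^k\partial^lp)\,ds.$$
We moved $\nabla_j$ to the left using $\sum_j\partial_j\partial^j=0$.

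Let $G$ be either $\mathcal L$ or $Q$, and put
$$G_0=G-\sum_j\mathsf X_j^2,\qquad P_t=e^{tG},\qquad U_t=e^{tG_0}.$$
On $L^2$, $P_t$ is a contraction and $U_t$ is unitary. Taking adjoints replaces $(p,\ell_j)$ by $(-p,\bar\ell_j)$, which preserves the hypotheses.

These operators preserve the Schwartz space $\mathscr S$. For $Q$, this follows from the stochastic flow. For $\mathcal L$ with $h$ fixed, the symbol has bounded derivatives of order at least two, so the usual energy estimates for powers of the harmonic oscillator apply. By duality the operators act on $\mathscr S'$, and they fix the constant function $1$.

By (2),
$$[\nabla_k,G]=[\nabla_k,G_0]=\sum_l\operatorname{op}(a_{kl})\nabla_l,\qquad a_{kl}\in S^0.\tag{4}$$
In case (S), the commutators $\mathsf X_j'=[\mathsf X_j,G]$ are $\epsilon$ times fixed constant vector fields spanning the $x$-directions.

For $u\in L^2$, define
$$|u|_*=\inf\{\|u_0\|_2+\|\nabla u_1\|_2:\ u=u_0+u_1,\ u_1\in H^1\}.$$

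**Lemma 4.** *Fix $t_0>0$.*

*(a) The operators $P_t$ for $0\le t\le2$, and $U_t$ for $|t|\le2$, are uniformly bounded on each $H^k$. They satisfy $\|\nabla P_tu\|_2\le C\|\nabla u\|_2$ and $\|\nabla U_tu\|_2\le C\|\nabla u\|_2$.*

*(b) For $t_0\le t\le2$, $P_t:H^{-k}\to H^k$ is uniformly bounded for each $k$.*

*(c) For $t_0\le t\le2$, $|u|_*^2\le C(\|u\|_2^2-\|P_tu\|_2^2)$.*

*Proof.* Unmarked norms and inner products are those of $H^k$, with $k\ge0$. By (4),
$$\langle Gu,v\rangle+\langle u,Gv\rangle=-2\langle\mathsf Xu,\mathsf Xv\rangle+O(\|u\|\|v\|),\tag{5}$$
with no error term when $k=0$. For $G_0$, the first term on the right is absent. Gronwall's inequality, (4) and duality give (a).

Let $u_t=P_tu$ and $f=\mathsf Xu_t$. We claim that
$$t^3\|\nabla u_t\|^2\le C\int_0^t\|\mathsf Xu_s\|^2ds,\qquad 0\le t\le2.\tag{6}$$
In case (E), this follows from $(t\|f\|^2)'\le C\|f\|^2$.

In case (S), put $g=\mathsf X'u_t$. Then $\|\nabla u_t\|\asymp\|f\|+\|g\|$ and $\partial_tf=Gf+g$. Equations (4) and (5) give
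$$\begin{aligned}
(\|f\|^2)'&\le-2\|\mathsf Xf\|^2+C\|f\|(\|f\|+\|g\|),\\
(\operatorname{Re}\langle f,g\rangle)'&\ge\|g\|^2-2\|\mathsf Xf\|\|\mathsf Xg\|-C\|f\|(\|f\|+\|g\|),\\
(\|g\|^2)'&\le-2\|\mathsf Xg\|^2+C\|g\|(\|f\|+\|g\|).
\end{aligned}$$
For $0<\sigma<1$, set
$$\mathcal F=t\|f\|^2-2\sigma t^2\operatorname{Re}\langle f,g\rangle+2\sigma^2t^3\|g\|^2.$$
Then $\mathcal F\ge\frac13(t\|f\|^2+\sigma^2t^3\|g\|^2)$. In $\mathcal F'$, the terms involving $\mathsf Xf$ and $\mathsf Xg$ have nonpositive sum. For a small fixed $\sigma$, it follows that
$$\mathcal F'\le C\|f\|^2+Ct\|f\|\|g\|-(2\sigma-C\sigma^2)t^2\|g\|^2\le C'\|f\|^2.$$
This proves (6).

By (5), the right side of (6) is at most $C\|u\|^2$. Iteration and duality give (b).

For $k=0$, the right side of (6) is a constant times $\Delta=\|u\|_2^2-\|P_tu\|_2^2$. Take $u_1=P_t^*P_tu$. Since $0\le P_t^*P_t\le1$, we have $\|u-u_1\|_2^2\le\Delta$. By (a) and (6), $\|\nabla u_1\|_2^2\le C\|\nabla P_tu\|_2^2\le C\Delta$. This proves (c). ∎

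## 3. The propagators for bounded times

A *test operator* is either a vector field with $C_b^\infty$ coefficients, or multiplication by $\phi/\epsilon$ with $\partial\phi\in C_b^\infty$.

Let $\mathcal A$ consist of the operators $S$ such that $S$ and $S^*$ are continuous on $\mathscr S$ and the following holds. For each $N\ge0$ there is an $m$ such that, for every $k\in\mathbb Z$,
$$\|\operatorname{ad}_{Z_1}\cdots\operatorname{ad}_{Z_N}S\|_{H^{k+m}\to H^k}=O(1),$$
uniformly over bounded sets of test operators $Z_i$. Let $\mathcal K$ consist of those for which this holds for every $m\in\mathbb Z$. Membership in these classes always includes uniformity in the parameters.

By the Leibniz rule, $\mathcal A$ is a $*$-algebra and $\mathcal K$ is an ideal. The symbol calculus gives $\operatorname{op}(S^m)\subset\mathcal A$ and $\operatorname{op}(S^{-\infty})\subset\mathcal K$. In particular,
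$$G-Y,\ G_0-Y,\ R\in\mathcal A,\qquad \Lambda_s(f)-f\in\lambda\mathcal A\quad(f\in C_b^\infty).\tag{7}$$

For bounded times, all derivatives of positive order of the flow of $Y$ are bounded. So conjugation by $e^{tY}$ preserves test operators, $\mathcal A$ and $\mathcal K$. Define
$$\mathcal A_t=\mathcal Ae^{tY},\qquad\mathcal K_t=\mathcal Ke^{tY},\qquad\mathcal N_t=\sum_{j,k}\nabla_j\mathcal K_t\nabla_k.$$
The time indices add under composition. We need three properties of these classes.

**Kernels.** *Every $K\in\mathcal K$ has the form*
$$K=\int k(\cdot,y)\tau_y\,dy,\qquad|\partial_{z,y}^\alpha k|\le C_{\alpha,N}\langle y\rangle^{-N}.\tag{8}$$
*Thus $\mathcal K=\operatorname{op}(S^{-\infty})$.*

Indeed, iterated commutators of $K$ with $z_j/\epsilon$ and $\partial_j$ have kernels $((z-z')/\epsilon)^\beta(\partial_z+\partial_{z'})^\alpha K(z,z')$. Test them against $\nabla$-derivatives of point masses, whose norms in sufficiently negative Sobolev spaces are $O(\epsilon^{-d/2})$. This gives (8) for $k(z,y)=\epsilon^dK(z,z+\epsilon y)$.

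**Factorization rule.** *Let $S_1\in\mathcal A_s$ and $S_2\in\mathcal A_t$ satisfy $S_1^*1=0$ and $S_21=0$. If $S_1\in\mathcal K_s$ or $S_2\in\mathcal K_t$, then $S_1S_2\in\mathcal N_{s+t}$.*

If $K\in\mathcal K$ kills constants, its symbol vanishes at $\zeta=0$, so $K\in\sum_k\mathcal K\nabla_k$. If $S\in\mathcal A$ kills constants, write
$$S=S\operatorname{op}(e^{-|\zeta|^2})+S\operatorname{op}(1-e^{-|\zeta|^2})$$
to see that $S\in\sum_k\mathcal A\nabla_k$. Apply these facts to $e^{-tY}S_2$ and $e^{sY}S_1^*$.

**Moving rule.** Let $\mathcal D^k$ be the set of operators $\sum_{|\alpha|=k}m_\alpha\nabla^\alpha$ with $m_\alpha\in C_b^\infty$. For $D\in\mathcal D^k$, let $D(s)\in\mathcal D^k$ be the top order part of $e^{sY}De^{-sY}$. *Then*
$$SD-D(s)S\in\epsilon\mathcal A_s\quad\text{for }S\in\mathcal A_s,\tag{9}$$
*and the same holds with $\mathcal K_s$ in place of $\mathcal A_s$.*

This holds because the lower order part of $e^{sY}De^{-sY}$ lies in $\epsilon\mathcal A$, and each of $m_\alpha$ and $\nabla_j$ is $\epsilon$ times a test operator.

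**Lemma 5.** *We have $U_t\in\mathcal A_t$ for $|t|\le2$. For $0\le t\le2$,*
$$P_t\in\mathcal A_t,\qquad e^{t\mathcal L}-e^{tQ}\in\delta\mathcal A_t.$$
*For $t_0\le t\le2$, these last two statements hold with $\mathcal K_t$ in place of $\mathcal A_t$.*

*Proof.* The propagator $\Sigma(t,s)=e^{-tY}P_{t-s}e^{sY}$ has generator $B_t=e^{-tY}(G-Y)e^{tY}\in\mathcal A$. For a test operator $Z$,
$$[Z,\Sigma(t,s)]=\int_s^t\Sigma(t,r)[Z,B_r]\Sigma(r,s)\,dr.$$
So an $N$-fold commutator of $\Sigma(t,0)$ is a finite sum of integrals of products of at most $N+1$ propagators, separated by elements of $\mathcal A$. Lemma 4(a) gives $\Sigma(t,0)\in\mathcal A$.

If $t\ge t_0$, one propagator in each product runs for time at least $t_0/(N+1)$. Lemma 4(b) then gives $\Sigma(t,0)\in\mathcal K$. The proof for $U_t$ is the same, using only Lemma 4(a). For the difference, use
$$e^{t\mathcal L}-e^{tQ}=\delta\int_0^te^{sQ}Re^{(t-s)\mathcal L}ds.\qquad∎$$

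By (8), elements of $\mathcal K_t$ are bounded on every $L^q$. Apply this to $\nabla^\alpha K$, and use (1), interpolation and duality. We obtain
$$\|K\|_{L^q\to\mathfrak S^q}+\|K\|_{\mathfrak S^q\to L^q}\le C\gamma^{-\kappa},\qquad K\in\mathcal K_t,\quad1\le q\le\infty.\tag{10}$$

## 4. One time step

We treat cases (a) and (b) of Theorem 1 together, using the following dictionary.

| | Case (a) | Case (b) |
|---|---|---|
| space $\mathcal X^q$, with norm $\Vert\cdot\Vert_q$ | $L^q$ | $\mathfrak S^q$ |
| $P_t=e^{tG}$ | $e^{tQ}$ | $e^{t\mathcal L}$ |
| $\tilde P_t$ | $e^{t\mathcal L}$ | $e^{tQ}$ |
| product | pointwise | operator product |
| multiplier $M$ given by $m\in C_b^\infty$ | $m$ | $m^w$, acting on the left |
| automorphism | composition with a volume-preserving diffeomorphism | conjugation by a unitary |

In both cases $\tau_w$ and $U_t$ are automorphisms.

We fix a small $T\in(0,\frac12]$ in Proposition 7. For a continuous path $\omega:[0,T]\to\mathbb R^{2J}$ starting at zero, put
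$$w(t)=\sqrt2\sum_j\omega_j(t)X_j\in\mathbb R^d,\qquad\langle\omega\rangle=1+\sup_t|\omega(t)|.$$
Define $\Theta_\omega u=\tau_{w(T)}v_T$, where
$$\partial_tv_t=\tau_{-w(t)}G_0\tau_{w(t)}v_t,\qquad v_0=u.$$
In case (a) this is a divergence-free transport equation. In case (b) it is the Heisenberg equation for $p(z-\epsilon w(t))$. Thus $\Theta_\omega$ is an automorphism.

Now let $\omega$ be standard Brownian motion. By Itô's formula, $u_t=\tau_{w(t)}v_t$ satisfies $du_t=Gu_t\,dt+\sqrt2\sum_j\mathsf X_ju_t\,d\omega_j$. Hence
$$P_T=\mathbb E\,\Theta_\omega.$$
This representation holds for any final time, so $P_t$ is a contraction on every $\mathcal X^q$.

**Lemma 6.** *(a) Each $K\in\mathcal K$ equals $\int M_y\tau_y\,dy$, for multipliers $M_y$ whose $C_b^\infty$ seminorms decay rapidly in $y$. Elements of $\mathcal K_t$, $|t|\le2$, are uniformly bounded on $\mathcal X^q$ for $1\le q\le\infty$.*

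*(b) For $u\in L^2$, $|t|\le2$ and a multiplier $M$,*
$$\|\tau_wu-u\|_2\le(2+|w|)|u|_*,\qquad\|[M,u]\|_2\le C_M|u|_*,\qquad|U_tu|_*\le C|u|_*,$$
$$\|\Theta_\omega u-U_Tu\|_2+|\Theta_\omega u|_*\le C\langle\omega\rangle|u|_*.$$
*Here $C_M$ is bounded by a fixed $C_b^\infty$ seminorm of $m$.*

*Proof.* (a) For pointwise multipliers, the representation is (8). For operator multipliers, write $K=\operatorname{op}(a)$. The symbol $a(z+\frac\lambda2\Omega\zeta,\zeta)$ is again in $S^{-\infty}$, so it equals $\int m_y(z)e^{iy\cdot\zeta}dy$ with rapidly decaying $m_y\in C_b^\infty$. Then $K=\int\Lambda_1(m_y)\tau_y\,dy$.

The operators $m_y^w$ are bounded by (1), so $\mathcal K$ acts boundedly on $\mathcal X^q$. For $K\in\mathcal K_t$, write $K=(KU_{-t})U_t$, where $KU_{-t}\in\mathcal K$ by Lemma 5.

(b) It suffices to prove each bound twice, once with $\|u\|_2$ and once with $\|\nabla u\|_2$ on the right. The bounds by $\|u\|_2$ are immediate. For the first three estimates, the bounds by $\|\nabla u\|_2$ follow from the fundamental theorem of calculus, from (2) with $\lambda\le1$, and from Lemma 4(a), respectively.

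For the last estimate, (4) gives
$$\|(\tau_{-w}G_0\tau_w-G_0)v\|_2\le C|w|\|\nabla v\|_2.$$
Duhamel's formula and Lemma 4(a) yield $\|v_T-U_Tu\|_2\le C\langle\omega\rangle\|\nabla u\|_2$. The translation $\tau_{w(T)}$ contributes a term of the same size. Finally, $|\Theta_\omega u|_*\le\|\Theta_\omega u-U_Tu\|_2+|U_Tu|_*$. ∎

Put $P=P_{2T}$ and $E=\tilde P_{2T}-P_{2T}$. Call a real random variable $\eta(\omega)$ a *weight* if it has mean zero and finite moments, and does not depend on $h$ or $\gamma$. Write $P^\eta=\mathbb E[\eta(\omega)\Theta_\omega]$.

**Proposition 7.** *For a sufficiently small fixed $T$,*
$$E\in\delta\sum_iP^{\eta_i'}M_iP^{\eta_i}+\delta^2\mathcal N_{2T},$$
*where the sum is finite, the $\eta_i,\eta_i'$ are weights, and the $M_i$ are multipliers with uniformly bounded seminorms.*

*Proof.* **Step 1: the leading term.** By (3),
$$E=\pm\delta\sum_{j,k,l}\int_0^{2T}(P_s\nabla_j)(R_{jkl}\nabla_k\nabla_l\tilde P_{2T-s})\,ds.$$
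Replace $\tilde P$ by $P$, and replace $R_{jkl}$ by the function $r_{jkl}=-\frac1{24}\partial^j\partial^k\partial^lp$. By (7) and Lemma 5, the second factor changes by an element of $\delta\mathcal A_{2T-s}$ that kills constants. If $s\le T$, this element lies in $\delta\mathcal K_{2T-s}$. If $s\ge T$, the first factor lies in $\mathcal K_s$. By the factorization rule, the total error lies in $\delta^2\mathcal N_{2T}$.

**Step 2: moving to the midpoint.** We claim that for $D\in\mathcal D^2$ there are $D_k\in\mathcal D^2$ with
$$P_s\nabla_jDP_{2T-s}\in\sum_kP_T\nabla_kD_kP_T+\epsilon\mathcal N_{2T}.\tag{11}$$
For $s\ge T$, the moving rule gives
$$P_{s-T}\nabla_j=\sum_k\nabla_km_kP_{s-T}+\epsilon S_1,\qquad m_kP_{s-T}DP_{2T-s}=D_kP_T+\epsilon S_{2,k}.$$
These identities force $S_1^*1=0$ and $S_{2,k}1=0$. The errors in (11) are $\epsilon(P_TS_1)(DP_{2T-s})$ and $\epsilon(P_T\nabla_k)S_{2,k}$. The factorization rule applies to both.

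For $s\le T$, write instead
$$DP_{T-s}=P_{T-s}D'+\epsilon S_3,\qquad P_s\nabla_jP_{T-s}=\sum_kP_T\nabla_km_k+\epsilon S_4,$$
with $D'\in\mathcal D^2$. Now $S_31=0$ and $S_4^*1=0$. The errors are $\epsilon(P_s\nabla_j)(S_3P_T)$ and $\epsilon S_4(D'P_T)$, and the factorization rule applies again. This proves (11).

Integrating in $s$ and using $\epsilon\le\delta$, we obtain new $D_k\in\mathcal D^2$ with
$$E\in\delta\sum_k(P_T\nabla_k)(D_kP_T)+\delta^2\mathcal N_{2T}.\tag{12}$$

**Step 3: replacing derivatives by weights.** For continuous $\theta:[0,T]\to\mathbb R^{2J}$, let $I_\theta=\int_0^T\theta\cdot d\omega$. By the Cameron–Martin formula,
$$\mathbb E\big[e^{I_\theta-\|\theta\|_{L^2}^2/2}\,\Theta_\omega\big]$$
is the time $T$ propagator of $G+\sqrt2\,\theta(t)\cdot\mathsf X$.

Differentiate once and twice at $\theta=0$. This produces the weights $I_\theta$ and $I_{\theta,\theta'}=I_\theta I_{\theta'}-\int\theta\cdot\theta'$. The first derivative gives
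$$P^{I_\theta}=\sqrt2\int_0^TP_{T-t}\,(\theta(t)\cdot\mathsf X)\,P_t\,dt.$$
The second expresses $P^{I_{\theta,\theta'}}$ as the corresponding time-ordered integral over $[0,T]^2$, with insertions $\sqrt2\,\theta(t)\cdot\mathsf X$ and $\sqrt2\,\theta'(t')\cdot\mathsf X$.

These operators and their adjoints kill constants. Each integrand contains a propagator running for time at least $T/3$, so they lie in $\mathcal K_T$. By the moving rule,
$$P^{I_\theta}\equiv V_\theta P_T,\qquad P^{I_{\theta,\theta'}}\equiv V_\theta V_{\theta'}P_T\pmod{\epsilon\mathcal K_T},\tag{13}$$
where
$$V_\theta=\sqrt2\int_0^T\theta(T-s)\cdot\mathsf X(s)\,ds\in\mathcal D^1.$$

The vector field $X_j(s)=e^{sY}X_je^{-sY}$ equals $X_j+O(s)$, uniformly in $z$. In case (S), $[X_j,Y]$ is constant, so $X_j(s)=X_j-s[X_j,Y]+O(s^2)$. Integrating over $[0,T]$ against $1/T$ gives $X_j+O(T)$. In case (S), integrating against $12(T/2-s)/T^3$ gives $[X_j,Y]+O(T)$.

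For small fixed $T$, these finitely many vector fields span $\mathbb R^d$ uniformly in $z$. Hence each $\nabla_k$ is a combination of finitely many $V_\theta$ with $C_b^\infty$ coefficients. By (9) and (13),
$$P_T\nabla_k\equiv\sum P^{\eta'}m',\qquad D_kP_T\equiv\sum mP^\eta\pmod{\epsilon\mathcal K_T},$$
with finite sums, weights $\eta,\eta'$, and $m,m'\in C_b^\infty$.

The adjoint of the first remainder kills constants, and so does the second remainder. Substitution in (12) therefore gives an error in $\delta\epsilon\mathcal N_{2T}$. In case (b), we finally replace $m'm$ by $\Lambda_1(m'm)$. By (7) and the factorization rule, this error lies in $\delta\lambda\mathcal N_{2T}$. Since $\epsilon\le\lambda\le\delta$, the proposition follows. ∎

## 5. A four-point inequality

Let $1<q\le2$. For $A\in\mathcal X^q$ with polar decomposition $A=u|A|$, put
$$F_A=u|A|^{q/2}\in L^2,\qquad J_A=u|A|^{q-1}\in\mathcal X^{q'}.$$
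Both maps commute with automorphisms. Define
$$b(A,B)=\frac1q\|A\|_q^q+\frac1{q'}\|B\|_q^q-\operatorname{Re}\langle J_B,A\rangle.$$

**Lemma 8.** *We have*
$$\frac1{2q'}\|F_A-F_B\|_2^2\le b(A,B)\le2\|F_A-F_B\|_2^2.\tag{14}$$
*For $A_1,A_2,B_1,B_2\in\mathcal X^q$ and $M\in\mathcal X^\infty$,*
$$\begin{aligned}|\langle J_{B_1}-J_{B_2},M(A_1-A_2)\rangle|\le{}& C\Big(\sum_{i,j=1}^2b(A_i,B_j)\Big)^{1/2}\\&\times\Big(\|M\|_\infty\|F_{A_1}-F_{A_2}\|_2+\|[M,F_{A_1}]\|_2+\|[M^*,F_{A_1}]\|_2\Big),\end{aligned}\tag{15}$$
*with an absolute constant $C$.*

*Proof.* Put $\nu=1-q/2$.

**Real scalars.** For real $a,c$, we prove (14) and
$$|a|^{2\nu}|J_a-J_c|^2\le2b(a,c),\qquad|a-c|\le2(|a|^\nu+|c|^\nu)|F_a-F_c|.\tag{16}$$
Let $x=|a|^q$ and $y=|c|^q$. If $ac\ge0$, the weighted arithmetic–geometric mean inequality gives, as in [KM],
$$b(a,c)-\tfrac1{q'}(\sqrt x-\sqrt y)^2=(1-\tfrac2{q'})x+\tfrac2{q'}\sqrt{xy}-x^{1/q}y^{1/q'}\ge0.$$
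Also $b(a,c)\le b(a,c)+b(c,a)\le(\sqrt x-\sqrt y)^2$. If $ac<0$, then $(x+y)/q'\le b(a,c)\le2(x+y)$ and $|F_a-F_c|=\sqrt x+\sqrt y$. This proves (14) for scalars.

Next put $u=J_a$, $v=J_c$ and $r=q'\ge2$. Convexity of $t\mapsto t^{r/2}$ gives
$$b(a,c)=\tfrac1r(|v|^r-|u|^r)-|u|^{r-2}u(v-u)\ge\tfrac12|u|^{r-2}(v-u)^2.$$
Since $|u|^{r-2}=|a|^{2\nu}$, this is the first part of (16). The second part is the mean value theorem for the inverse of $a\mapsto F_a$.

**Self-adjoint operators.** The normalization of the trace does not affect the claims, so we omit it. Let $(e_k)$ and $(e_l')$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues $a_k$ and $c_l$. Then
$$b(A,B)=\sum_{k,l}b(a_k,c_l)|\langle e_k,e_l'\rangle|^2,$$
and for any continuous real function $g$,
$$\langle e_k,(g(A)M-Mg(B))e_l'\rangle=(g(a_k)-g(c_l))\langle e_k,Me_l'\rangle.$$
With $M=1$, the scalar inequalities give (14) and $\||A|^\nu(J_A-J_B)\|_2^2\le2b(A,B)$. Write $\Delta J=J_{B_1}-J_{B_2}$. The triangle inequality yields
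$$\||A_i|^\nu\Delta J\|_2=\|\Delta J|A_i|^\nu\|_2\le2\Big(\sum_jb(A_i,B_j)\Big)^{1/2}.\tag{17}$$

Apply the second part of (16) to matrix elements in eigenbases of $A_1$ and $A_i$. For $i=1,2$, this gives operators $Z_i$ with
$$A_1M-MA_i=|A_1|^\nu Z_i+Z_i|A_i|^\nu,\qquad\|Z_i\|_2\le2\|F_{A_1}M-MF_{A_i}\|_2.$$
Now use
$$M(A_1-A_2)=(A_1M-MA_2)-(A_1M-MA_1).$$
By (17), cyclicity of the trace and Cauchy–Schwarz, the right side of (15) bounds $|\operatorname{tr}(\Delta J\,\Pi M(A_1-A_2))|$ for every orthogonal projection $\Pi$ commuting with $|A_1|$.

**General operators.** Apply the self-adjoint case to
$$\hat A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix},\qquad\hat M=\begin{pmatrix}M&0\\0&M\end{pmatrix},\qquad\Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
The map $A\mapsto\hat A$ commutes with $F$ and $J$, and $b(\hat A,\hat B)=2b(A,B)$. Also $\Pi$ commutes with $|\hat A|$, and $\operatorname{tr}(J_{\hat B}\Pi\hat M\hat A)=\operatorname{tr}(J_B^*MA)$. This proves the lemma for $\mathfrak S^q$.

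For $L^q$, apply the result pointwise to $1\times1$ matrices and integrate, using Cauchy–Schwarz. ∎

## 6. Proof of Theorem 1

Continue with cases (a) and (b), and $1<q\le2$. For $A,B\in\mathcal X^q$ and independent Brownian paths $\omega,\omega'$, define
$$\mathcal B=\mathbb E\,b(\Theta_\omega A,\Theta_{\omega'}^{-1}B)=\frac1q\|A\|_q^q+\frac1{q'}\|B\|_q^q-\operatorname{Re}\langle J_B,PA\rangle,$$
$$\mathcal E=\mathbb E\|\Theta_\omega F_A-\Theta_{\omega'}^{-1}F_B\|_2^2=\|F_A\|_2^2-\|PF_A\|_2^2+\|PF_A-F_B\|_2^2.$$
By (14) and the identity $\|F_A\|_2^2=\|A\|_q^q$,
$$\mathcal E\le2q'\mathcal B,\qquad\mathcal E\le2(\|A\|_q^q+\|B\|_q^q).\tag{18}$$

Lemma 4(c) gives $|F_A|_*\le C\mathcal E^{1/2}$. Since $P-U_{2T}=P_T(P_T-U_T)+(P_T-U_T)U_T$, Lemma 6(b) gives $\|(P-U_{2T})F_A\|_2\le C|F_A|_*$. Therefore
$$|F_A|_*+\|U_{2T}F_A-F_B\|_2\le C\mathcal E^{1/2}.\tag{19}$$

**Proposition 9.** *For all $A,B\in\mathcal X^q$,*
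$$|\langle J_B,EA\rangle|\le C\delta\sqrt{\mathcal B\mathcal E}+C\delta^2\mathcal E.$$

*Proof.* We estimate the two kinds of terms in Proposition 7.

**Main terms.** Take four independent paths, and set $A_i=\Theta_{\omega_i}A$ and $B_j=\Theta_{\omega_j'}^{-1}B$. Since weights have mean zero,
$$\langle J_B,P^{\eta'}MP^\eta A\rangle=\mathbb E\big[\eta'(\omega_1')\eta(\omega_1)\langle J_{B_1}-J_{B_2},M(A_1-A_2)\rangle\big].$$
Apply (15). By Lemma 6(b), its last factor is at most $C(\langle\omega_1\rangle+\langle\omega_2\rangle)|F_A|_*$. Each $b(A_i,B_j)$ has mean $\mathcal B$. Cauchy–Schwarz and (19) bound the expectation by $C\sqrt{\mathcal B\mathcal E}$.

**Remainder.** By the factorization rule, $\mathcal N_{2T}U_{-2T}\subset\mathcal N_0$. So, with $A'=U_{2T}A$, it suffices to prove
$$|\langle J_B,\nabla_jK\nabla_kA'\rangle|\le C\mathcal E,\qquad K\in\mathcal K.\tag{20}$$
Let $g$ be the standard Gaussian measure on $\mathbb R^d$. Taking Fourier transforms shows that
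$$\nabla_j=\int(v_j-\nabla_j)(\tau_v-1)\,dg(v).$$
By Lemma 6(a),
$$(v_j-\nabla_j)K(w_k-\nabla_k)=\int M_{v,w,y}\tau_y\,dy,$$
where the multipliers have seminorms $O(\langle v\rangle\langle w\rangle\langle y\rangle^{-N})$ for every $N$. The pairing in (20) therefore equals
$$\iiint\big\langle J_{\tau_{-v}B}-J_B,\ M_{v,w,y}(\tau_{y+w}A'-\tau_yA')\big\rangle\,dy\,dg(v)\,dg(w).$$

By (19) and Lemma 6(b), the images under $F$ of the four elements $\tau_{-v}B$, $B$, $\tau_{y+w}A'$ and $\tau_yA'$ all lie within
$$C(1+|v|+|w|+|y|)\mathcal E^{1/2}$$
of $F_{A'}$ in $L^2$. Also $|\tau_{y+w}F_{A'}|_*=|F_{A'}|_*\le C\mathcal E^{1/2}$, which controls the commutators in (15).

By (15) and the upper bound in (14), the integrand is at most
$$C_N\langle v\rangle\langle w\rangle\langle y\rangle^{-N}(1+|v|+|w|+|y|)^2\,\mathcal E.$$
Integration proves (20). ∎

### Powers of the perturbed map

Let $r\ge1$ and $\mu\in\mathbb C$ with $|\mu|\le r$. Take $B=(P+\mu E)A$, which lies in $\mathcal X^q$ by Lemma 6(a). Since $\|B\|_q^q=\langle J_B,B\rangle$, Proposition 9 gives
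$$\frac1q\big(\|B\|_q^q-\|A\|_q^q\big)=-\mathcal B+\operatorname{Re}\big(\mu\langle J_B,EA\rangle\big)\le-\frac12\mathcal B+Cr^2\delta^2\mathcal E.$$
Insert the two inequalities of (18) in turn. For a small $c>0$ independent of $q$, we obtain
$$\begin{aligned}\|P+\mu E\|_{q\to q}&\le1&&\text{if }r\delta\le c/\sqrt{q'},\\ \|P+\mu E\|_{q\to q}&\le1+Cr^2\delta^2&&\text{if }r\delta\le2c.\end{aligned}\tag{21}$$

Let $t\ge\frac12$ satisfy $\delta\sqrt{\min(t,q')}\le c$, and choose
$$r=\frac c{\delta\sqrt{\min(t,q')}}\ge1.$$
Write $t=s+2TN$, with $s\in[\frac12,\frac32]$ and an integer $N\ge0$. Use the first bound of (21) if $q'\le t$, and the second otherwise. In both cases,
$$\|(P+\mu E)^N\|_{q\to q}\le C\qquad\text{for }|\mu|\le r.$$
The Schwarz lemma for this operator-valued polynomial gives
$$\|(P+E)^N-P^N\|_{q\to q}\le2C/r.$$
Finally,
$$\tilde P_t-P_t=(\tilde P_s-P_s)(P+E)^N+P_s\big((P+E)^N-P^N\big).$$
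The first term is $O(\delta)$ by Lemmas 5 and 6(a). This proves the main bound in cases (a) and (b), for $1<q\le2$ and even for $t\ge\frac12$.

### The remaining cases

The constants do not depend on $q$. Letting $q\downarrow1$ for Schwartz data, and then using density, gives $q=1$. Duality gives $2<q\le\infty$.

For derivatives, let $t\ge1$ and write
$$\tilde P_t-P_t=\tilde P_{1/2}(\tilde P_{t-1/2}-P_{t-1/2})+(\tilde P_{1/2}-P_{1/2})P_{t-1/2}.$$
Then use $\nabla^\alpha\mathcal K_{1/2}\subset\mathcal K_{1/2}$ and Lemma 6(a).

For case (c), use the notation of case (a) and put $s=\frac14$. Then
$$\tilde P_t-P_t=\tilde P_s(\tilde P_{t-2s}-P_{t-2s})\tilde P_s+(\tilde P_s-P_s)P_{t-2s}\tilde P_s+P_sP_{t-2s}(\tilde P_s-P_s).$$
In each term, estimate the outer factors by Lemma 5 and (10), and the middle factor on $L^q$. The same argument works after applying $\nabla^\alpha$. ∎

## 7. Proof of Theorem 2

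We show that $W_t-f_t$ is concentrated in a region of polynomial size. We then apply Theorem 1 with $q'=\Upsilon$.

**Moments.** Choose a sign and a constant so that $e=\pm p+C_0\ge0$. Since $e$ has bounded Hessian, $|\partial p|^2\le Ce$.

The anti-Wick quantization has the form $g^{aw}=\mathcal T^*g\mathcal T$, with $\mathcal T$ an isometry. If all derivatives of $g$ of order at least two are bounded, then $g^{aw}-g^w$ is uniformly bounded. Also $(g^{aw})^2\le(g^2)^{aw}$ for real $g$. Hence, as quadratic forms,
$$((\partial^jp)^w)^2\le C(e^w+C),\qquad e^w\le C(1+|z|^2)^w.\tag{22}$$

Suppose first that $W_0\in\mathscr S$, and write $\langle g\rangle_t=\operatorname{tr}(g^w\rho_t)$. The symbol $\mathcal L^*e=\sum_j\mathsf X_j^2e$ lies in $C_b^\infty$, so $\langle e\rangle_t\le C(\Gamma+t)$. By (3),
$$\mathcal L^*|z|^2=-2\sum_jz_j\partial^jp+2\epsilon^2\sum_j|X_j|^2.$$
The operator $(z_j\partial^jp)^w$ is the symmetrized product of $z_j^w$ and $(\partial^jp)^w$. Cauchy–Schwarz and (22) give
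$$\frac d{dt}\langle1+|z|^2\rangle_t\le C(\Gamma+t)^{1/2}\langle1+|z|^2\rangle_t^{1/2}.$$
Consequently,
$$\langle1+|z|^2\rangle_t\le C\Gamma(1+t)^3.\tag{23}$$
For general $\rho_0$, approximate by normalized compressions to spectral subspaces of the harmonic oscillator and use lower semicontinuity.

Define the weighted norms
$$\|u\|_{L^1_1}=\|u\|_{L^1}+\sum_j\|z_ju\|_{L^1},\qquad\|u\|_{\mathfrak S^1_1}=\|u\|_{\mathfrak S^1}+\sum_j\|\Lambda_1(z_j)u\|_{\mathfrak S^1}.$$
Since $\|z_j^w\rho_t\|_{\rm tr}\le\langle z_j^2\rangle_t^{1/2}$, estimate (23) controls $W_t$ in $\mathfrak S^1_1$. The same moment calculation applies to the classical diffusion started at $z_0$, with $\Gamma=1+|z_0|^2$. Thus
$$\|W_t\|_{\mathfrak S^1_1}\le C\Gamma^{1/2}(1+t)^{3/2},\qquad\|e^{tQ}\|_{L^1_1\to L^1_1}\le C(1+t)^{3/2}.\tag{24}$$

**Passing between the weighted norms.** We claim that each $K\in\mathcal K_{1/2}$ maps either weighted space to the other with norm at most $Ch^{-\kappa}$.

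Write $K=K'e^{Y/2}$ with $K'\in\mathcal K$. Then $[z_j,K']\in\epsilon\mathcal K$ and $z_je^{Y/2}=e^{Y/2}\phi$, where $\partial\phi\in C_b^\infty$ and $|\phi(0)|\le C$. In the identity
$$\phi=\frac\phi{\langle z\rangle^2}+\sum_l\frac{\phi z_l}{\langle z\rangle^2}\,z_l,$$
the coefficients lie in $C_b^\infty$. Hence $z_jK=K_0+\sum_lK_lz_l$, with $K_0,K_l\in\mathcal K_{1/2}$.

Since $\Lambda_1(z_j)-z_j\in\mathcal A$, identities of the same form hold with $\Lambda_1(z)$ in place of $z$ on either side. The claim now follows from (10).

For $t\ge1$, write
$$W_t=e^{\mathcal L/2}W_{t-1/2},\qquad f_t=e^{Q/2}e^{(t-1)Q}e^{Q/2}W_0.$$
By the claim and (24), the difference $u=W_t-f_t$ satisfies
$$\|u\|_{L^1_1}+\|u\|_{\mathfrak S^1_1}\le Ch^{-2\kappa}\Gamma^{1/2}t^{3/2}\le Ce^{\kappa_1\Upsilon}\tag{25}$$
for some $\kappa_1=\kappa_1(n)$. Set $\varrho=e^{(\kappa_1+1)\Upsilon}$ and $q'=\Upsilon\ge2$.

**The $L^1$ bound.** By Hölder's inequality and (25),
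$$\|u\|_{L^1}\le C\varrho^{d/q'}\|u\|_{L^q}+Ce^{-\Upsilon}.$$
Here $\varrho^{d/q'}$ is a constant, and $e^{-\Upsilon}\le h\le\delta$. Since $|W_0|\le(\pi h)^{-n}$ and $\|W_0\|_{L^1}\ge1$, we have $\|W_0\|_{L^q}\le e^n\|W_0\|_{L^1}$. Theorem 1(a) gives the claimed bound.

**The trace norm bound.** Let $A=(2\pi h)^nu^w$ and $\mathsf H=(1+|z|^2)^w$. Let $\Pi$ be the spectral projection of $\mathsf H$ on $[0,\varrho^2]$. Its rank is at most $C(\varrho^2/h)^n$, so $(\operatorname{rank}\Pi)^{1/q'}\le C$. By Hölder's inequality, Theorem 1(b) and $\operatorname{tr}\rho_0^q\le1$,
$$\|\Pi A\|_{\rm tr}\le C(\operatorname{tr}|A|^q)^{1/q}\le C\delta\sqrt\Upsilon.$$
For the complementary part, write
$$A=\mathsf H^{-1}A+\sum_j(\mathsf H^{-1}z_j^w)(z_j^wA).$$
Since $\|\mathsf H^{-1/2}z_j^w\|\le1$, we obtain
$$\|(1-\Pi)A\|_{\rm tr}\le\varrho^{-1}\|u\|_{\mathfrak S^1_1}\le Ce^{-\Upsilon}\le C\delta.\qquad∎$$

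## 8. Proof of Theorem 3

Let $D=\sum r_{jkl}\nabla_j\nabla_k\nabla_l$, with $r_{jkl}=-\frac1{24}\partial^j\partial^k\partial^lp$. By hypothesis, $D\ne0$. For $1\le t\le2$, Duhamel's formula, (7), (9) and Lemma 5 give
$$e^{t\mathcal L}-e^{tQ}\in\delta D_te^{tQ}+\delta^2\mathcal K_t,\qquad D_t=\int_0^tD(s)\,ds.$$
Since $Y=H_p$, the symbol $d_t(z,\zeta)$ of $D_t$ does not depend on $h$ or $\gamma$. It is a homogeneous cubic in $\zeta$, and $\partial_td_t\not\equiv0$ for every $t$. So we can fix $t\in[1,2]$ with $d_t\not\equiv0$.

By Lemma 5 and (8), $e^{tQ}e^{-tY}=\operatorname{op}(a)$, with $a\in S^{-\infty}$ uniformly and $a(z,0)=1$. Hence $|a|\ge\frac12$ for $|\zeta|\le c_0$, with $c_0>0$ fixed.

Choose $|\zeta_0|\le c_0$ and $\chi\in C_c^\infty$ such that $\|\chi\|_2=1$ and $d_t(\cdot,\zeta_0)\chi\ne0$. For $v=\chi e^{iz\cdot\zeta_0/\epsilon}$, the symbol calculus gives
$$D_t\operatorname{op}(a)v=d_t(z,\zeta_0)a(z,\zeta_0)v+O_{L^2}(\epsilon).$$
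Applied to the unit vector $e^{-tY}v$, the difference of the semigroups therefore has norm at least $c_1\delta-C\delta^2$, for a fixed $c_1>0$. This proves the theorem for small $\delta$. ∎

## References

[Be] R. Beals, *Characterization of pseudodifferential operators and applications*, Duke Math. J. 44 (1977).

[Bi] J.-M. Bismut, *Martingales, the Malliavin calculus and hypoellipticity under general Hörmander's conditions*, Z. Wahrsch. Verw. Gebiete 56 (1981).

[CD] A. Carbonaro and O. Dragičević, *Convexity of power functions and bilinear embedding for divergence-form operators with complex coefficients*, arXiv:1611.00653.

[CM] A. Cialdea and V. Maz'ya, *Criterion for the $L^p$-dissipativity of second order differential operators with complex coefficients*, J. Math. Pures Appl. 84 (2005).

[DS] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press, 1999.

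[GZ] J. Galkowski and M. Zworski, *Classical–quantum correspondence in Lindblad evolution*, with an appendix by Z. Huang and M. Zworski, arXiv:2403.09345.

[H] F. Hérau, *Short and long time behavior of the Fokker–Planck equation in a confining potential and applications*, J. Funct. Anal. 244 (2007).

[HMO] S. Heilman, E. Mossel and K. Oleszkiewicz, *Strong contraction and influences in tail spaces*, arXiv:1406.7855.

[HRR1] F. Hernández, D. Ranard and C. J. Riedel, *Classical correspondence beyond the Ehrenfest time for open quantum systems with general Lindbladians*, Comm. Math. Phys. 406, article 4; arXiv:2307.05326. See also arXiv:2306.13717.

[HRR2] F. Hernández, D. Ranard and C. J. Riedel, *The threshold for quantum-classical correspondence is $D\sim\hbar^{4/3}$*, arXiv:2512.17623.

[KM] F. Kittaneh and Y. Manasrah, *Improved Young and Heinz inequalities for matrices*, J. Math. Anal. Appl. 361 (2010).

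[L] Z. Li, *Long time quantum–classical correspondence for open systems in trace norm*, arXiv:2408.16953.

[R] É. Ricard, *Hölder estimates for the noncommutative Mazur maps*, Arch. Math. 104 (2015).

[S] H. F. Smith, *Lindblad evolution with subelliptic diffusion*, arXiv:2601.04489.

[Z] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.

[ZP] W. H. Zurek and J. P. Paz, *Decoherence, chaos, and the second law*, Phys. Rev. Lett. 72 (1994).
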